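\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\gf}{{\mathbb F}}

\begin{document}
\title{An elementary determination of the $2$-to-$1$ mappings with degree $5$ over $\gf_{2^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low degree polynomials are among the first candidates for the $2$-to-$1$ mappings used in cryptography and coding theory. Li, Mesnager and Qu proved that no polynomial with degree $5$ is $2$-to-$1$ over $\gf_{2^n}$ when $n>9$. Their proof rests on the Hasse-Weil bound, and they treated the smaller fields by computer.

This paper gives a short proof which needs only power sums over a finite field and the identity $(u+v)^2=u^2+v^2$. The point is that the values of $n$ for which a single coefficient of a power of $f$ rules out the $2$-to-$1$ property form a set closed under addition. Six explicit coefficients then settle all $n\ge7$. We also treat $3\le n\le6$ by hand. The conclusion is stronger than the known one: for $n\ge4$, every polynomial with degree $5$ over $\gf_{2^n}$ takes some value an odd number of times.
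\end{abstract}

\begin{IEEEkeywords}
$2$-to-$1$ mapping, Quintic polynomial, Power sum, Hermite's criterion.
\end{IEEEkeywords}

\section{Introduction}

A mapping $f$ of the finite field $\gf_{2^n}$ into itself is called $2$-to-$1$ when each of its values is taken exactly twice. Such mappings are closely related to bent functions and to hyperovals \cite{CM2011,KK2025}. An account of their applications is given in \cite{MQ2019}, and \cite{ZDZYW2026} reviews the later literature.

Mesnager and Qu \cite{MQ2019} classified the $2$-to-$1$ polynomials up to degree $4$. The next degree was settled for characteristic $2$ by Li, Mesnager and Qu \cite[Theorem 3.1]{LMQ2021}: \emph{if $n>9$, then no polynomial with degree $5$ is $2$-to-$1$ over $\gf_{2^n}$.} They use factorization criteria for cubics and quartics to pass to a plane curve of degree $14$. They apply a genus estimate, the Hasse-Weil bound and B\'ezout's theorem to this curve, and analyze a system of thirteen equations when it is reducible. For $3\le n\le9$ they report a MAGMA search, whose examples all lie over $\gf_8$. We are not aware of another proof of this classification.

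In this paper we obtain the whole classification without curves, factorization criteria or machine computation. If $f$ is $2$-to-$1$, then every power sum $\sum_t f(t)^k$ vanishes, because its terms cancel in pairs. For small $k$ this sum is the coefficient of $x^{2^n-1}$ in $f^k$. We show that a nonzero coefficient of this kind for $m$ and one for $m'$ produce one for $m+m'$. Hence a few small cases imply all the others.

The ingredients have classical sources. Testing the coefficient of $x^{q-1}$ in powers of $f$ is the Hermite-Dickson method. Dickson \cite{Dickson1897} used it to find the quintic permutation polynomials, and it has been carried to higher degrees in characteristic $2$ in \cite{LCX2010,Fan2019}. Glynn's criterion for hyperovals \cite{Glynn1989} likewise turns even intersection numbers into vanishing coefficients. The product formula in Lemma \ref{lem-add} adapts the standard computation for the Hasse invariant of an elliptic curve, see \cite[proof of Theorem V.4.1]{Silverman2009}. Our contribution is to use this formula with different exponents in the two factors, which reduces the degree $5$ problem to a few coefficients. None of our proofs depends on a result from these works.

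Section \ref{sec-pre} proves two lemmas. Section \ref{sec-main} contains the main theorem, followed by the small fields, and Section \ref{sec-con} concludes. We write $\#E$ for the size of a set $E$, and $[x^i]h$ for the coefficient of $x^i$ in a polynomial $h$. Powers $f^k$ are ordinary powers of polynomials and are never reduced modulo $x^{2^n}-x$.

\section{Preliminaries}\label{sec-pre}

In this section, $f\in\gf_{2^n}[x]$ is any nonconstant polynomial. We attach a set of integers to $f$ and establish its two basic properties.

\subsection{Power sums}

\begin{Def}\label{def-Lambda}
Let $\Lambda(f)$ be the set of integers $m\ge1$ for which some integer $k\ge1$ satisfies
$$\deg f^k<2(2^m-1)\qquad\text{and}\qquad [x^{2^m-1}]f^k\neq0 .$$
Such a $k$ is called a witness for $m$.
\end{Def}

Note that $m$ need not be related to $n$ in this definition.

\begin{Lemma}\label{lem-odd}
If $n\in\Lambda(f)$, then $\#f^{-1}(y)$ is odd for some $y\in\gf_{2^n}$.
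\end{Lemma}

\begin{proof}
Let $q=2^n$. The sum $\sum_{t\in\gf_q}t^i$ equals $1$ if $i$ is a positive multiple of $q-1$, and equals $0$ for every other $i\ge0$. Thus, for every $k\ge1$,
\begin{equation}\label{eq-sum}
\sum_{y\in\gf_q}\#f^{-1}(y)\,y^k=\sum_{t\in\gf_q}f(t)^k=\sum_{j\ge1}[x^{j(q-1)}]f^k .
\end{equation}
If $k$ is a witness for $n$, the right side is $[x^{q-1}]f^k\ne0$. So the integers $\#f^{-1}(y)$ cannot all be even.
\end{proof}

\subsection{Closure under addition}

\begin{Lemma}\label{lem-add}
If $m,m'\in\Lambda(f)$, then $m+m'\in\Lambda(f)$.
\end{Lemma}

\begin{proof}
Let $k$ and $\ell$ be witnesses for $m$ and $m'$, and put $Q=2^m$, $R=2^{m'}$. The polynomial $f^{k+Q\ell}=f^k\cdot(f^\ell)^Q$ has degree less than
$$2(Q-1)+2Q(R-1)=2(QR-1).$$
All exponents in $(f^\ell)^Q$ are multiples of $Q$. Hence a term of $f^k$ can contribute to $x^{QR-1}$ only if its exponent is $\equiv-1\pmod Q$. Since $\deg f^k<2Q-1$, that exponent must be $Q-1$. Therefore
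$$[x^{QR-1}]f^{k+Q\ell}=\left([x^{Q-1}]f^k\right)\left([x^{R-1}]f^\ell\right)^Q\neq0,$$
and $k+Q\ell$ is a witness for $m+m'$.
\end{proof}

\section{$2$-to-$1$ mappings with degree $5$ over $\gf_{2^n}$}\label{sec-main}

Replacing $f(x)$ by $uf(x+v)+w$ with $u\ne0$ only permutes the numbers $\#f^{-1}(y)$. In degree $5$, such a change makes $f$ monic and removes its $x^4$ term and its constant term. So, as in \cite{LMQ2021}, we may assume that
\begin{equation}\label{eq-f}
f(x)=x^5+ax^3+bx^2+cx,\qquad a,b,c\in\gf_{2^n}.
\end{equation}

\subsection{The main theorem}

\begin{Th}\label{th-main}
Let $n\ge7$ and let $f$ be given by \eqref{eq-f}. Then $\#f^{-1}(y)$ is odd for some $y\in\gf_{2^n}$. In particular, $f$ is not $2$-to-$1$ over $\gf_{2^n}$.
\end{Th}

\begin{proof}
Write $\Lambda=\Lambda(f)$, $C=a^2+c$ and $D=ab^2+cC$. Multiplying $f$ by $f^2=x^{10}+a^2x^6+b^2x^4+c^2x^2$ gives
\begin{equation}\label{eq-cube}
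f^3=x^{15}+ax^{13}+bx^{12}+Cx^{11}+(a^3+b^2)x^9+a^2bx^8+Dx^7+\cdots+c^3x^3 .
\end{equation}
Now $f^4=x^{20}+(\text{terms of degree}\le12)$ and $f^{24}=(f^3)^8=x^{120}+(\text{terms of degree}\le104)$. Multiplying each of these by \eqref{eq-cube}, we read off the last two of the following four coefficients:
\begin{equation}\label{eq-four}
[x^3]f=a,\qquad [x^{15}]f^3=1,\qquad [x^{31}]f^7=C,\qquad [x^{127}]f^{27}=D .
\end{equation}
The degree conditions of Definition \ref{def-Lambda} hold, since $5<6$, $15<30$, $35<62$ and $135<254$. Hence
$$4\in\Lambda,\qquad a\ne0\Rightarrow2\in\Lambda,\qquad C\ne0\Rightarrow5\in\Lambda,\qquad D\ne0\Rightarrow7\in\Lambda .$$

{\bfseries Case 1:} $b=C=0$. Here $f=x(x^4+ax^2+a^2)$. If $a=0$, the only root of $f$ is $0$. If $a\ne0$, the roots of $x^4+ax^2+a^2$ in $\gf_{2^n}$ are nonzero and come in pairs $\{t,t+\sqrt a\}$. Either way, $\#f^{-1}(0)$ is odd.

In the other two cases we show that $n\in\Lambda$, so that Lemma \ref{lem-odd} applies.

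{\bfseries Case 2:} $(b,C)\ne(0,0)$ and $a\ne0$. Then $2\in\Lambda$. If $C\ne0$, then $5\in\Lambda$. If $C=0$, then $D=ab^2\ne0$ and $7\in\Lambda$. By Lemma \ref{lem-add}, $\Lambda$ contains all positive even integers and all odd integers $\ge7$.

{\bfseries Case 3:} $(b,C)\ne(0,0)$ and $a=0$. We claim that $5,7\in\Lambda$. If $c\ne0$, this follows from $C=c$ and $D=c^2$. If $c=0$, then $f=x^2(x^3+b)$ with $b\ne0$, and
$$[x^{31}]f^{11}=\binom{11}{3}b^8=b^8,\qquad [x^{127}]f^{47}=\binom{47}{11}b^{36}=b^{36}.$$
Both binomial coefficients are odd, as one sees from the binary expansions $3=2+1$, $11=8+2+1$ and $47=32+8+4+2+1$. Since $55<62$ and $235<254$, the claim follows. By Lemma \ref{lem-add}, $\Lambda$ contains $7$, $8=4+4$, $9=4+5$ and $10=5+5$. Adding multiples of $4$ gives every integer $\ge7$.
\end{proof}

Theorem \ref{th-main} contains \cite[Theorem 3.1]{LMQ2021}, which is the statement that $f$ is not $2$-to-$1$ for $n>9$. The root count in Case 1 is also the last step of the proof given there.

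\subsection{The small fields}

The next two propositions, together with the cases $n=7,8,9$ above, replace the computer search of \cite{LMQ2021}. We keep the notation of the previous proof, and note that Case 1 is valid for every $n$.

\begin{Prop}\label{prop-456}
Theorem \ref{th-main} also holds for $n=4,5,6$.
\end{Prop}

\begin{proof}
We always have $4\in\Lambda$. In Case 2 we have $6\in\Lambda$, and also $5\in\Lambda$ if $C\ne0$. In Case 3 we have $5\in\Lambda$. Two situations remain.

(i) $n=5$, $c=a^2$ and $ab\ne0$. From $f^8=x^{40}+a^8x^{24}+b^8x^{16}+c^8x^8$ and \eqref{eq-cube},
$$[x^{31}]f^{11}=a^8D+b^8=b^2(a^9+b^6).$$
If this is nonzero, then $5\in\Lambda$. Otherwise $b^2=a^3$, because cubing is injective on $\gf_{32}$. Writing $a=\lambda^2$, we get $f(\lambda x)=\lambda^5(x^5+x^3+x^2+x)$. The polynomial $x^5+x^3+x^2+x+1$ is not divisible by $x$, $x+1$ or $x^2+x+1$. So it is irreducible over $\gf_2$ and has five roots in $\gf_{32}$. Thus $\#f^{-1}(\lambda^5)=5$.

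(ii) $n=6$, $a=0$ and $(b,c)\ne(0,0)$. Now $f^{12}=x^{60}+b^4x^{48}+(\text{terms of degree}\le44)$ and $f^{16}=x^{80}+b^{16}x^{32}+c^{16}x^{16}$. Multiplying these by $f^3$ and $f^7$ respectively, and using \eqref{eq-cube} and \eqref{eq-four}, we find
$$[x^{63}]f^{15}=c^3+b^4,\qquad [x^{63}]f^{23}=b^{16}c .$$
These do not both vanish, and both powers have degree less than $126$. Hence $6\in\Lambda$.
\end{proof}

\begin{Prop}\label{prop-3}
Let $n=3$. Then $f$ is $2$-to-$1$ over $\gf_8$ if and only if $(a,b,c)$ is one of the $35$ triples
$$(0,\lambda^3,0),\qquad(\lambda^2,0,0),\qquad(\lambda^2,\lambda^3\theta^2,\lambda^4\theta^3),$$
where $\lambda\in\gf_8^*$ and $\theta^3+\theta+1=0$.
\end{Prop}

\begin{proof}
Suppose that $f$ is $2$-to-$1$. Then \eqref{eq-sum} with $k=3$ and \eqref{eq-cube} give $D=0$. The $2$-to-$1$ property is preserved by squaring all the coefficients. It is also preserved by the scaling $f(x)\mapsto\lambda^5f(x/\lambda)$, which sends $(a,b,c)$ to $(\lambda^2a,\lambda^3b,\lambda^4c)$. Fix $\gamma\in\gf_8$ with $\gamma^3=\gamma+1$.

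If $a=0$, then $D=0$ gives $c=0$, and $b\ne0$ by Case 1. We may scale to $b=1$. If $a\ne0$, we scale to $a=1$, and $D=0$ becomes $b^2=c^2+c$. Case 1 excludes $c=1$, so after repeated squaring we have $c\in\{0,\gamma,\gamma^3\}$.

This leaves the four triples in Table \ref{tab-8}. The table shows that all but the third give $2$-to-$1$ mappings. Their images under squaring and scaling are the triples in the statement.
\end{proof}

\begin{table}[!htbp]
\caption{The values $f(t)$, $t\in\gf_8$, for the four remaining triples}
\label{tab-8}
\centering
\begin{tabular}{c|cccccccc}
\toprule
$(a,b,c)$ & $t=0$ & $1$ & $\gamma$ & $\gamma^2$ & $\gamma^3$ & $\gamma^4$ & $\gamma^5$ & $\gamma^6$\\
\midrule
$(0,1,0)$ & $0$ & $0$ & $\gamma^3$ & $\gamma^6$ & $\gamma^5$ & $\gamma^5$ & $\gamma^6$ & $\gamma^3$\\
$(1,0,0)$ & $0$ & $0$ & $\gamma^2$ & $\gamma^4$ & $\gamma^4$ & $\gamma$ & $\gamma^2$ & $\gamma$\\
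$(1,\gamma^2,\gamma)$ & $0$ & $\gamma^4$ & $\gamma^4$ & $0$ & $\gamma$ & $\gamma^4$ & $\gamma^4$ & $\gamma$\\
$(1,\gamma^2,\gamma^3)$ & $0$ & $\gamma^5$ & $\gamma^2$ & $\gamma^2$ & $1$ & $0$ & $1$ & $\gamma^5$\\
\bottomrule
\end{tabular}
\end{table}

\begin{Rem}
With $\gamma^3=\gamma+1$, Proposition \ref{prop-3} agrees with Table I in the arXiv version of \cite{LMQ2021}, apart from a misprint in entry $18$. The triple $(\gamma^5,\gamma^5,\gamma^6)$ printed there has $D=1$, and should read $(\gamma^5,\gamma^6,\gamma^6)$.
\end{Rem}

\section{Conclusions}\label{sec-con}

We have reproved the classification of $2$-to-$1$ polynomials with degree $5$ over $\gf_{2^n}$ by elementary means. For $n\ge4$ there are none, and in fact some value is always taken an odd number of times. The examples over $\gf_8$ show that this range of $n$ is best possible. Lemmas \ref{lem-odd} and \ref{lem-add} hold in every degree, so they may also be useful for the $2$-to-$1$ polynomials of degree greater than $5$.

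\begin{thebibliography}{99}

\bibitem{CM2011} C. Carlet and S. Mesnager, On Dillon's class $\mathcal H$ of bent functions, Niho bent functions and o-polynomials, {\em J. Combin. Theory Ser. A}, 118 (2011), 2392--2410.

\bibitem{Dickson1897} L. E. Dickson, The analytic representation of substitutions on a power of a prime number of letters with a discussion of the linear group, {\em Ann. of Math.}, 11 (1896/97), 65--120 and 161--183.

\bibitem{Fan2019} X. Fan, Permutation polynomials of degree $8$ over finite fields of characteristic $2$, arXiv:1903.10309, 2019.

\bibitem{Glynn1989} D. G. Glynn, A condition for the existence of ovals in $PG(2,q)$, $q$ even, {\em Geom. Dedicata}, 32 (1989), 247--252.

\bibitem{KK2025} L. K\"olsch and G. Kyureghyan, The classifications of o-monomials and of $2$-to-$1$ binomials are equivalent, {\em Des. Codes Cryptogr.}, 93 (2025).

\bibitem{LCX2010} J. Li, D. B. Chandler and Q. Xiang, Permutation polynomials of degree $6$ or $7$ over finite fields of characteristic $2$, {\em Finite Fields Appl.}, 16 (2010), 406--419.

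\bibitem{LMQ2021} K. Li, S. Mesnager and L. Qu, Further study of $2$-to-$1$ mappings over $\gf_{2^n}$, {\em IEEE Trans. Inf. Theory}, 67 (2021), 3486--3496. Our references follow the version arXiv:1910.06654.

\bibitem{MQ2019} S. Mesnager and L. Qu, On two-to-one mappings over finite fields, {\em IEEE Trans. Inf. Theory}, 65 (2019), 7884--7895.

\bibitem{Silverman2009} J. H. Silverman, {\em The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math., vol. 106, Springer, 2009.

\bibitem{ZDZYW2026} Y. Zheng, Y. Ding, M. Zhang, P. Yuan and Q. Wang, On many-to-one mappings over finite fields, {\em IEEE Trans. Inf. Theory}, 72 (2026), 2734--2752.

\end{thebibliography}
\end{document}
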